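\documentclass[11pt, letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}^{n+1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CH}{\mathrm{CH}}

\title[A Mountain-pass Theorem for Lipschitz Ideal Boundaries]{A Mountain-pass Theorem for Lipschitz Ideal Boundaries and Bernstein's Isotopy Conjecture}
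\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a mountain-pass theorem for complete minimal hypersurfaces in hyperbolic space whose ideal boundary is only Lipschitz. Between two ordered solutions that locally minimize area, and that may be degenerate or singular, there is a third one of Morse index at most one. As an application, we prove Bernstein's isotopy conjecture for $C^1$ ideal boundaries. Up to ambient dimension seven, we show that isotopy persists for entropy slightly above that of the cylinder.
\end{abstract}
\maketitle

\section{Introduction}
Let $n\geq2$, and let $M$ be a closed hypersurface in the ideal boundary $\partial_\infty\HH$ of hyperbolic space. The asymptotic Plateau problem asks for complete minimal hypersurfaces asymptotic to $M$. Anderson \cite{And82} constructed area-minimizing solutions, and their regularity at infinity was studied in \cite{HL87,Lin89,Ton96}. Solutions need not be unique; see \cite{And83,HLS23}.

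In this paper, a \emph{minimal hypersurface} is a closed set $\Gamma\subset\HH$ which is stationary as a multiplicity one varifold, and which is the closure of a smooth embedded hypersurface $\reg\Gamma$. We require that $\sing\Gamma=\Gamma\setminus\reg\Gamma$ have Hausdorff dimension at most $n-7$, and be empty if $n\le6$. The \emph{index} of $\Gamma$ is that of the form
\begin{equation*}
Q(\zeta)=\int_\Gamma|\nabla\zeta|^2+(n-|A|^2)\zeta^2,\qquad \zeta\in C_c^\infty(\reg\Gamma).
\end{equation*}
We call $\Gamma$ \emph{stable} if $Q\geq0$, and \emph{strictly stable} if $Q(\zeta)\geq c\int\zeta^2$ for some $c>0$.

Yao \cite[Theorem 1.1]{Yao22} proved that there is a third minimal hypersurface between two ordered ones, provided these are smooth, strictly stable and $C^{4,\alpha}$-asymptotic to $M$. Related theorems are due to De Lellis--Ramic \cite{DLR18} and Montezuma \cite{Mon20} in compact convex domains, and to Bernstein--Wang \cite{BW22a} for self-expanders.

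In the first part of the paper, we weaken these three hypotheses and add an index bound. A hypersurface $\Gamma$ asymptotic to $M$ bounds a region $U_\Gamma$, and $\Gamma\preceq\Gamma'$ means $U_\Gamma\subset U_{\Gamma'}$. We say that $\Gamma$ is \emph{locally minimizing from above} if, for some $\delta>0$, no compactly supported enlargement of $U_\Gamma$ within its $\delta$-neighborhood decreases perimeter. \emph{Locally minimizing from below} refers to the same property of the complement of $U_\Gamma$. Section \ref{s:back} contains the remaining definitions.

\begin{thm}\label{main1}
Let $n\geq2$ and let $M\subset\partial_\infty\HH$ be a closed Lipschitz hypersurface. Let $\Gamma_-\preceq\Gamma_+$ be distinct minimal hypersurfaces that are Lipschitz-asymptotic to $M$. Assume that $\Gamma_-$ is locally minimizing from above and that $\Gamma_+$ is locally minimizing from below. Then there is a minimal hypersurface $\Gamma_0\neq\Gamma_\pm$, Lipschitz-asymptotic to $M$, with
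\[
\Gamma_-\preceq\Gamma_0\preceq\Gamma_+\qquad\text{and}\qquad \operatorname{index}(\Gamma_0)\leq1 .
\]
If $\Gamma_-$ is $C^1$-asymptotic to $M$, so is $\Gamma_0$. If $n\leq6$, then $\Gamma_0$ can be chosen not to be strictly stable.
\end{thm}

\begin{rem}
The minimizing hypotheses hold for area-minimizing hypersurfaces, singular or not. They also hold for smooth strictly stable ones (Lemma \ref{strict}). In \cite{Yao22}, strict stability is used as stability together with the absence of $L^2$ Jacobi fields. This agrees with our definition, because $|A|\to0$ at infinity in that setting. Higher regularity of $\Gamma_0$ at $M$ follows from $C^1$ regularity by \cite{Lin89,Ton96}, as in \cite[Section 6]{Yao22}. Thus Theorem \ref{main1} contains Yao's theorem.
\end{rem}

\begin{rem}
Stability of $\Gamma_\pm$ would not be enough. Take two circles in $\partial_\infty\mathbb{H}^3$ at the largest distance for which they span a catenoid. They bound exactly two minimal surfaces, a stable catenoid and a pair of planes, and these are ordered; see \cite{LR85,Wan19}.
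\end{rem}

The proof in \cite{Yao22} is a min-max construction for a relative area functional. We instead solve the Allen--Cahn equation in large balls. Guaraco \cite{Gua18} introduced this equation into the min-max theory of closed minimal hypersurfaces, and Pisante--Ponsiglione \cite{PP11} used it to construct minimizers in hyperbolic space. We arrange four barriers as in Amann's three solutions theorem \cite{Ama76}. Two of them cross the region between $\Gamma_-$ and $\Gamma_+$ inside a fixed compact set, and this keeps the new solution from escaping to infinity. A Pohozaev identity then shows that the limit has a single sheet. No expansion at the ideal boundary is needed.

The second part concerns the topology of solutions. The \emph{conformal volume} $\lambda_c[M]$ is the supremum of the volumes of the M\"obius images of $M$ in $\Sp^n$. Let $\lambda[\cdot]$ be the entropy of Colding--Minicozzi \cite{CM12}. Bernstein \cite[Conjecture 1.6]{Ber21} conjectured that minimal surfaces in $\mathbb{H}^3$ with the same $C^1$-asymptotic boundary $M$ are isotopic if $\lambda_c[M]\leq2\pi\lambda[\Sp^1\times\R]$. (We use the normalization of \cite{Yao22}.) Yao \cite{Yao22} proved isotopy for $n\in\{2,4,5,6\}$ when the boundary is of class $C^{5,\alpha}$ and $\lambda_c[M]<\Vol(\Sp^{n-1})\lambda[\Sp^{n-1}\times\R]$.

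Let $\Theta_n$ be the infimum of the densities of non-planar stable minimal hypercones in $\R^{k+1}$, $2\leq k\leq n$, that are smooth away from the vertex. By the theorems of Simons and Allard (see \cite{Sim83}), $\Theta_n=\infty$ for $n\leq6$, and $\Theta_n>1$ for all $n$.

\begin{thm}\label{main2}
For each $n\geq2$ there is a $\delta_n>0$ with the following property. Let $M\subset\partial_\infty\HH$ be a closed $C^1$ hypersurface with
\[
\lambda_c[M]<\Vol(\Sp^{n-1})\min\big\{\lambda[\Sp^{n-1}\times\R]+\delta_n,\ \Theta_n\big\}.
\]
Then any two smooth minimal hypersurfaces that are $C^1$-asymptotic to $M$ are $C^1$ isotopic, through an isotopy fixing $M$.
\end{thm}

For $n=2$ this proves Bernstein's conjecture, including the case of equality, and shows that its constant is not optimal. The constant $\delta_n$ comes from a compactness argument and is not explicit.

A recent preprint \cite[Theorem 1.1]{OAI26} gives a proof of the Solomon--Yau conjecture: a closed connected minimal hypersurface of $\Sp^{m+1}$ that is not totally geodesic has at least the volume of the smallest minimal Clifford product. We use that statement only in the next corollary.

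\begin{cor}
Granting the Solomon--Yau conjecture, Theorem \ref{main2} holds in every dimension with $\Theta_n$ omitted.
\end{cor}
\begin{proof}
The numbers $\lambda_k=\lambda[\Sp^k]=\Vol(\Sp^k)(k/2\pi e)^{k/2}$ are strictly decreasing in $k$ \cite{Sto94}. The cone over the minimal product $\Sp^p\times\Sp^q$, with $p+q\leq n-1$, has density $\lambda_p\lambda_q/\lambda_{p+q}>\lambda_p>\lambda_{n-1}$. Hence $\Theta_n>\lambda_{n-1}=\lambda[\Sp^{n-1}\times\R]$, and it suffices to decrease $\delta_n$.
\end{proof}

The proof of Theorem \ref{main2} combines the mountain pass with monotone mean curvature flows. This scheme is due to Bernstein--Wang \cite{BW22b} and was brought to hyperbolic space in \cite{Yao22}. We treat degenerate hypersurfaces directly, so that $M$ never has to be perturbed. The gain $\delta_n$ comes from the strictness of Bernstein's monotonicity formula and the rigidity of cylinders \cite{CIM15}.

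Here is an outline. Section \ref{s:back} sets up notation and lists the results we quote. Section \ref{s:ends} studies the ends, and Section \ref{s:bar} constructs barriers. Theorem \ref{main1} is proved in Section \ref{s:minmax}, with one step deferred to Appendix \ref{s:app}. Section \ref{s:prop} establishes compactness under the entropy bound, Section \ref{s:def} constructs the deformations, and Section \ref{s:top} proves Theorem \ref{main2}.

\section{Background and Notation}\label{s:back}

\subsection{Basic notions}\label{ss:basic}
Fix finitely many charts covering $M$. Each consists of upper half-space coordinates $(x',x_n,y)\in\R^{n-1}\times\R\times\R_+$ and an open box in $\{y=0\}$, in which $M$ is the graph of a Lipschitz function of $x'$. We say that $\Gamma$ is \emph{Lipschitz-asymptotic} to $M$ if its closure $\overline\Gamma$ in the compactification is $\Gamma\cup M$, and if in each chart, near each point of $M$, $\overline\Gamma$ is a Lipschitz graph $x_n=u(x',y)$, $y\geq0$. It is \emph{$C^1$-asymptotic} if $\overline\Gamma$ is, near $M$, a $C^1$ hypersurface with boundary $M$ that meets $\partial_\infty\HH$ orthogonally. Such a $\Gamma$ is Lipschitz-asymptotic for any choice of charts. An \emph{isotopy} is a continuous path of $C^1$ embeddings of $\overline\Gamma$ that fix $M$ and map $\Gamma$ into $\HH$.

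Fix an open subset of $\partial_\infty\HH$ with boundary $M$, lying on one side of $M$. Then $U_\Gamma$ is the open set adjacent to it that has boundary $\Gamma$ and lies on one side of $\reg\Gamma$. We abbreviate $U_{\Gamma_\pm}$ to $U_\pm$.

If $\Gamma$ is minimal, the graph functions satisfy $|D^ku|\leq C_ky^{1-k}$ for $k\geq 1$, by interior regularity. So, outside a compact set, $\Gamma$ has \emph{bounded geometry}: $A$ and its derivatives are bounded, and $\Gamma$ has a tubular neighborhood of fixed width. Recall that a smooth minimal boundary minimizes perimeter in small balls, whose radius is uniform under bounded geometry.

On a hypersurface of bounded geometry with unit normal $\nu$, the map $p\mapsto\exp_p(w\nu)$ moves points by $O(y|w|)$ in the Euclidean metric. Its Euclidean differential differs from the inclusion by $O(|w|+|\nabla w|)$. Therefore, if $|w|+|\nabla w|\to0$ at infinity, the normal graph of $w$ is Lipschitz-asymptotic, or $C^1$-asymptotic, whenever the original hypersurface is. In the latter case, a $C^1$-continuous path of such functions with embedded graphs gives an isotopy.

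The next lemma lets us assume that $\Gamma_-$ and $\Gamma_+$ are disjoint.

\begin{lem}\label{reduce}
Let $\Gamma_-\preceq\Gamma_+$ be distinct, minimal and Lipschitz-asymptotic to $M$, and let $\Omega$ be a component of $U_+\setminus\cl U_-$. Then $\Gamma'_\pm=\partial\Omega\cap\Gamma_\pm$ are unions of components of $\Gamma_\pm$. They are disjoint, have the same ideal boundary, are ordered, and enclose $\Omega$. If $\Gamma_0'$ lies between $\Gamma'_-$ and $\Gamma'_+$, then the disjoint union $\Gamma_0'\cup(\Gamma_-\setminus\Gamma'_-)$ lies between $\Gamma_-$ and $\Gamma_+$.
\end{lem}
\begin{proof}
By \cite[Theorem A]{Ilm96} and the classical maximum principle, each component of $\Gamma_\pm$ has connected regular part, and components of $\Gamma_-$ and $\Gamma_+$ that meet coincide. A common component does not meet $\cl\Omega$. Any other component that meets $\cl\Omega$ lies in $\partial\Omega$, and cuts off a region not containing $\Omega$. These regions are disjoint. Take for $U_{\Gamma'_-}$ the union of those cut off by $\Gamma_-'$, and put $U_{\Gamma'_+}=\cl U_{\Gamma'_-}\cup\Omega$. The equality of the ideal boundaries is read off in the charts.
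\end{proof}

\subsection{Conventions}
Unless stated otherwise, all quantities refer to the hyperbolic metric $g$. The closure of $E$ in $\HH$ is $\cl E$, its volume is $|E|$, and its perimeter in $B$ is $P(E;B)$. The mean curvature of a boundary is $H=\Div\nu$, where $\nu$ is the outer normal. We put $L=\Delta+|A|^2-n$. Since $Q(|\zeta|)=Q(\zeta)$, a minimal hypersurface that is locally minimizing from one side is stable.

Fix $o\in\HH$, and let $r=\dist(o,\cdot)$, $B_\rho=\{r<\rho\}$ and $f=\cosh r$. Then $\nabla^2f=fg$. For an $n$-varifold $V$, set
\begin{equation*}
m_V(\rho)=\frac{n}{\sinh^n\rho}\int_{B_\rho}f\,d\|V\|.
\end{equation*}
If $V$ is stationary, testing with radial cut-offs of $\nabla f$ gives $nI\leq I'\tanh\rho$ for $I(\rho)=\int_{B_\rho}f\,d\|V\|$. So $m_V$ is non-decreasing; compare \cite{And82,Ngu21}. In particular, no nonzero stationary varifold has compact support.

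\subsection{The Allen--Cahn equation}
Let $W(s)=\frac14(1-s^2)^2$ and $\sigma=\int_{-1}^1\sqrt{2W}$. Critical points of the energy with density $e_\eps(u)=\frac\eps2|\nabla u|^2+\frac1\eps W(u)$ solve
\begin{equation}\label{AC}
\eps^2\Delta u=W'(u).
\end{equation}
Their index is taken with respect to compactly supported variations.

\begin{prop}\label{limit}
Let $O$ be a ball or $\HH$. Let $u_j$ solve \eqref{AC} with $\eps_j\to0$ on domains exhausting $O$, with $|u_j|\leq1$ and locally bounded energies. After passing to a subsequence, there are a stationary integral varifold $V$ in $O$ and an open set $U\subset O\setminus\spt V$ such that:
\begin{enumerate}
\item Both $e_{\eps_j}(u_j)$ and $\eps_j|\nabla u_j|^2$ converge as measures to $\sigma\|V\|$. Locally uniformly, $u_j\to1$ in $U$ and $u_j\to-1$ in $O\setminus(U\cup\spt V)$. The multiplicity of $V$ is odd a.e.\ on $\partial^*U$ and even a.e.\ elsewhere.
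\item If each $u_j$ has index at most one, then $\spt V$ is a minimal hypersurface of index at most one.
\end{enumerate}
\end{prop}

Part (1) is \cite[Theorem 1]{HT00}; see \cite[Appendix B]{Gua18} for Riemannian metrics. The regularity in (2) is \cite{TW12} together with \cite[Theorem A]{Gua18}. The index bound is \cite[Theorem A]{Gas20}; see also \cite{Hie18}. These last results are stated on closed manifolds, but their proofs are local: regularity is proved in small balls and annuli, and the index bound uses only variations supported near compact subsets of $\reg V$.

\subsection{Hyperbolic entropy}
Let $K(\tau,\rho)$ be the heat kernel of $\mathbb{H}^n$. It is decreasing in the distance $\rho$. The hyperbolic entropy \cite{Ber21} is
\[
\lambda_{\mathbb{H}}[\Sigma]=\sup_{p\in\HH,\ \tau>0}\int_\Sigma K(\tau,\dist(p,\cdot)).
\]
Consider a complete mean curvature flow with bounded geometry on compact time intervals. With $K=K(T-t,r)$, Bernstein's formula \cite[Section 3]{Ber21} reads
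\begin{equation}\label{mono}
\frac{d}{dt}\int_{\Sigma_t}K=-\int_{\Sigma_t}\Big(|\mathbf{H}-\nabla^\perp\log K|^2+\mathfrak q\,|\nabla^\perp r|^2\Big)K,
\end{equation}
where $\mathfrak q=\partial_\rho^2\log K-\coth\rho\,\partial_\rho\log K$. One has $\mathfrak q>0$ for $\rho>0$, by \cite{Ber21} for $n\leq3$ and by \cite{Zha21} in general. So $\lambda_{\mathbb{H}}$ does not increase along the flow, and it bounds the Euclidean entropy of every blow-up.

We will use White's local regularity theorem \cite{Whi05} in the following form. If smooth flows converge to a Brakke flow whose Gaussian density at a point is at most one, then the convergence is smooth near that point.

\section{Behavior near the Ideal Boundary}\label{s:ends}
In this section $M$ is Lipschitz. We first show that two solutions are square-integrably close.

\begin{lem}\label{L2}
Let $\Gamma\preceq\Gamma'$ be Lipschitz-asymptotic to $M$ and minimal outside a compact set. Then, outside a compact set, $\Gamma'$ is the normal graph over $\Gamma$ of a function $h\geq0$. This function and all its derivatives tend to zero at infinity, and $\int(h^2+|\nabla h|^2)<\infty$.
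\end{lem}
\begin{proof}
In a chart, the area of a graph is $\int y^{-n}\sqrt{1+|Du|^2}\,dx'dy$. So the difference $v\geq0$ of the two graph functions solves
\[
D_i(y^{-n}a^{ij}D_jv)=0,\qquad v\leq Cy,
\]
where $a^{ij}$ is bounded and uniformly elliptic. For $t>0$, the function $v_t=(v-t)_+$ vanishes near $y=0$. Let $0\le\chi\le1$ be a smooth cut-off function in $(x',y)$, equal to $1$ near a given boundary point. Testing with $\chi^{2n}v_t$ gives
\[
\int y^{-n}|D(\chi^nv_t)|^2\leq C\int y^{-n}\chi^{2n-2}v_t^2.
\]
By Hardy's inequality $\int y^{-n-2}w^2\leq\frac{4}{(n+1)^2}\int y^{-n}(\partial_yw)^2$, we obtain
\[
\int y^{-n-2}\chi^{2n}v_t^2\leq C_1\int y^{-n}\chi^{2n-2}v_t^2 .
\]
The part of the right side where $\chi^2\geq2C_1y^2$ is absorbed by the left side. Elsewhere the integrand is at most $Cy^{n-2}v^2$, which is bounded. Letting $t\to0$ gives
\[
\int \chi^{2n}(v/y)^2\,y^{-n}dx'dy<\infty.
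\]
Since $|D(v/y)|\leq C/y$, the function $v/y$ is uniformly continuous for the hyperbolic metric. Hence it tends to zero near the given boundary point, and so do its hyperbolic derivatives, by interior estimates. Thus $h$ exists and decays, and $h\leq Cv/y$ lies in $L^2$. Finally, $h$ solves a linear uniformly elliptic equation with bounded coefficients on $\Gamma$, so $\nabla h\in L^2$.
\end{proof}

Now let $\Gamma_-\preceq\Gamma_+$ be minimal and Lipschitz-asymptotic to $M$. The area of $\Gamma_-\cap B_\rho$ is $O(e^{(n-1)\rho})$, so
\[
\theta=\lim_{\rho\to\infty}m_{\Gamma_-}(\rho)
\]
is finite. The limit is the same for any normal graph over the ends of $\Gamma_-$ that decays in $C^1$. The next proposition is a converse.

\begin{prop}\label{ends}
Let $V$ be a stationary integral varifold supported in $\cl U_+\setminus U_-$, with $m_V\leq\theta$. Assume that $\|V\|\geq P(U;\cdot)$ for some set $U$ with $U_-\subset U\subset U_+$. Then, outside a compact set, $V$ is a multiplicity one normal graph over $\Gamma_-$ of a function that decays with all its derivatives. The compact set and the rate of decay do not depend on $V$.
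\end{prop}
\begin{proof}
Let $\varrho(s)=(1-s)_+$, and define a continuous function on $\Gamma_-$ by
\[
N_V(p)=\int\varrho(\dist(p,\cdot))\,d\|V\|\Big/\int_{\Gamma_-}\varrho(\dist(p,\cdot)).
\]
Take varifolds $V_i$ as in the statement and divergent points $p_i\in\Gamma_-$. In a chart, translate and dilate so that $p_i$ becomes $(0,0,1)$. By Lemma \ref{L2}, along a subsequence both $\Gamma_-$ and $\Gamma_+$ converge smoothly to the same entire graph $\Pi$, which is connected.

White \cite[Theorems 2.6 and 4.1]{Whi16} proved the following about a sequence of stationary varifolds. If the set where their masses blow up lies in a connected properly embedded hypersurface, then it is empty or is the whole hypersurface. So if $N_{V_i}(p_i)$ is bounded, the masses are locally bounded. By Allard's compactness theorem and the constancy theorem, a subsequence converges to $k\Pi$ for an integer $k$. We have $k\geq1$ by the assumption on $U$. If $k=1$, the convergence is smooth by Allard's regularity theorem. It therefore suffices to prove that $N_V<\frac32$ outside a fixed compact set.

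Outside a compact set, $\Gamma_-$ is covered by finitely many connected graphs $T$ over sets of the form $\{|x'-x_0'|<s,\ 0<y<y_0\}$. By the above, if $y_0$ is small, independently of $V$, then $N_V$ omits the value $\frac32$ on each $T$. Suppose that $N_V>\frac32$ on some $T$.

Let $\pi$ be the normal projection to $\Gamma_-$. On $\spt V$ it moves points by $o(1)$ and has Jacobian at most $1+o(1)$ at infinity. Almost every fiber of $\pi$ meets $\partial^*U$. Hence, near infinity,
\[
\pi_\#\|V\|=(1-o(1))\,\mathcal{H}^n|_{\Gamma_-}+\mu\qquad\text{with }\mu\geq0 .
\]
Since $N_V>\frac32$ on $T$, the measure $\mu$ gives mass at least $c>0$ to the ball of radius $2$ about any distant point of $T$. For large $\rho$, there are $ce^{(n-1)\rho}$ disjoint such balls centered on $T\cap\partial B_{\rho-3}$. Thus $m_V(\rho)\geq\theta+c'-o(1)$ with $c'>0$, a contradiction.
\end{proof}

\begin{rem}\label{multone}
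Suppose in addition that $\spt V$ is a minimal hypersurface. Each component of its regular part is stationary, because the singular set is $\mathcal{H}^{n-1}$-null. So each component is unbounded, and $V$ has multiplicity one everywhere.
\end{rem}

\section{Mean Convex Barriers}\label{s:bar}
Our barriers need not be smooth, so we use a weak notion of mean convexity.

\begin{defn}
An open set $E$ is \emph{$\kappa$-mean convex} at $z\in\partial E$ if $H_{\partial G}(z)\geq\kappa$ for every smooth domain $G\subset E$ with $z\in\partial G$.
\end{defn}

This property passes from $E$ to any open subset having $z$ on its boundary. Both sides of a minimal hypersurface are $0$-mean convex, by the maximum principle for varifolds \cite{SW89}.

\begin{lem}\label{parallel}
Let $E$ be open and $R>0$.
\begin{enumerate}
\item Suppose $E$ is $0$-mean convex along $\partial E$. Then there are open sets $E_t$, increasing to $E$ as $t\downarrow0$, that are $nt$-mean convex along $\partial E_t\cap B_{R+1}$ for small $t$.
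\item Suppose $E$ is $\kappa$-mean convex along $\partial E\cap B_{R+1}$, where $0<\kappa\le1$. Then $d=\dist(\cdot,\HH\setminus E)$ satisfies $\Delta d\leq-\kappa/2$ in $B_R\cap\{0<d<\kappa/2n\}$, in the sense of distributions.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\psi=f^2$ in case (1) and $\psi=1$ in case (2). Let $E_t$ be the set of points at distance greater than $t$ from $\HH\setminus E$ in the metric $g'=\psi^{-2}g$. Let $G\subset E_t$ be a smooth domain touching $\partial E_t$ at $z$. We take $z\in B_{R+1}$ and $t$ small in case (1), and $z\in B_R$ and $t<1$ in case (2). Let $z'\in\partial E$ be at $g'$-distance $t$ from $z$.

The domain $G$ misses the $g'$-ball of radius $t$ about $z'$. Shrink $G$ so as to increase its principal curvatures at $z$ by an arbitrarily small amount. Then $\partial G$ has no focal point on the closed $g'$-geodesic from $z$ to $z'$. So a small piece of $\partial G$ can be moved outward with normal speed $\psi$ for time $t$. It stays smooth, and ends as part of the boundary of a domain in $E$ touching $\partial E$ at $z'$. Along this motion $\Sigma_s$,
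\[
\frac{d}{ds}H=-\tr_{\Sigma_s}\nabla^2\psi+H\partial_\nu\psi+(n-|A|^2)\psi,
\qquad\text{so}\qquad
\frac{d}{ds}\frac H\psi\leq n-\frac{\tr_{\Sigma_s}\nabla^2\psi}{\psi}.
\]
In case (1), $\nabla^2\psi\geq2\psi g$ and $\psi\ge1$. Hence $H_{\partial G}(z)\geq nt$, as claimed.

In case (2) we get $H_{\partial G}(z)\geq\kappa-nt$. Let a smooth function $\varphi$ touch $d$ from below at $z$, where $d(z)=t$. Then $|\nabla\varphi|=1$ at $z$. Also $\nabla^2\varphi(\nabla\varphi,\nabla\varphi)\leq0$ there, since $d$ is linear on the segment from $z'$ to $z$. Taking $G=\{\varphi>t\}$ near $z$ gives $\Delta\varphi(z)\leq-\kappa+nt$. As $d$ is locally semiconcave in $E$, the inequality also holds for distributions.
\end{proof}

\begin{lem}\label{strict}
A smooth, strictly stable, Lipschitz-asymptotic minimal hypersurface $\Gamma$ is locally minimizing from above and from below.
\end{lem}
\begin{proof}
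By \cite{FS80}, there is a $\varphi>0$ with $L\varphi=-c\varphi$, where $c>0$. The Harnack and Schauder estimates give $|\nabla\varphi|+|\nabla^2\varphi|\leq C\varphi$. In Fermi coordinates $(p,s)$, the graphs $s=t\varphi(p)$, $t\geq0$, foliate $\{0\leq s<\delta\}$. The leaf through $(p,s)$ has mean curvature $cs+O(s^2)$ there, uniformly in $p$. For small $\delta$, the unit normal field of the foliation therefore has non-negative divergence, and it equals $\nu$ on $\Gamma$. The divergence theorem gives the claim from above. The other side is symmetric.
\end{proof}

For the rest of this section, $\Gamma_-\preceq\Gamma_+$ are disjoint, minimal and Lipschitz-asymptotic to $M$, and $\Omega=U_+\setminus\cl U_-$.

\begin{defn}
We say that $\Gamma_-$ \emph{has barriers} if for every $\eta>0$ there are an open set $E\supset\cl U_-$ and a $\kappa>0$ such that:
\begin{enumerate}
\item $\Omega\setminus E$ is bounded;
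\item $\Omega\cap E$ lies within distance $\eta$ of $\Gamma_-$;
\item $E$ is $\kappa$-mean convex along $\partial E\cap\Omega$.
\end{enumerate}
Barriers for $\Gamma_+$ are defined in the same way, with $E\supset\HH\setminus U_+$.
\end{defn}

\begin{prop}\label{barrier}
Suppose $\Gamma_-$ is locally minimizing from above. Then either $\Gamma_-$ has barriers, or there is a stable minimal hypersurface $\Gamma_0\neq\Gamma_\pm$ between $\Gamma_-$ and $\Gamma_+$ that is Lipschitz-asymptotic to $M$.
\end{prop}
\begin{proof}
Let $d=\dist(\cdot,U_-)$. Let $\mathcal{C}_\delta$ be the class of sets $E$ of locally finite perimeter with $U_-\subset E\subset U_+\cap\{d<\delta\}$. Take any $\delta$ so small that $U_-$ minimizes perimeter in $\mathcal{C}_{2\delta}$ under compact perturbations, and that $d>2\delta$ on $\sing\Gamma_+$ and at some point of $\Omega$. By Lemma \ref{L2}, the set $Z=\cl\Omega\cap\{d=\delta\}$ is compact.

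Choose open sets $A_j$ with $\cl U_-\subset A_j\subset\{d<1/j\}$ whose perimeter measures converge to that of $U_-$. To obtain them, cover the compact $\mathcal{H}^n$-null set $\sing\Gamma_-$ by finitely many balls of small total perimeter, and push the rest of $\Gamma_-$ slightly outward. For large $j$, let $E_j$ minimize
\[
P(E;B_{j+1})-\tfrac1j|E\cap B_{j+1}|
\]
among all $E\in\mathcal{C}_\delta$ that contain $U_+\cap A_j$ and $U_+\setminus\cl B_j$. We represent $E_j$ by the open set of points near which it has full measure.

\emph{Case 1: $\cl E_j\cap Z=\emptyset$ for some large $j$.} We claim that $E_j$ is a barrier with $\eta=\delta$ and $\kappa=1/j$. Only (3) needs proof. Suppose $G\subset E_j$ touches $\partial E_j$ at $z\in\Omega$, with $H_{\partial G}(z)<1/j$. Near $z$, write $G=\{\varphi_0<0\}$ with $\nabla\varphi_0\neq0$, and put $\varphi=\varphi_0+\dist(z,\cdot)^4$. For small $s>0$, the set $F=\{\varphi<s\}\setminus E_j$ has positive measure and lies in a small neighborhood of $z$. So $E_j\cup F$ is a competitor. But
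\[
P(E_j\cup F;B_{j+1})-P(E_j;B_{j+1})\leq\int_F\Div\frac{\nabla\varphi}{|\nabla\varphi|}<\tfrac1j|F|,
\]
which contradicts minimality.

\emph{Case 2: there are points $z_j\in\cl E_j\cap Z$ for all large $j$.} Comparison with a fixed set $U_+\cap\{d<s\}$ bounds the perimeters of $E_j$ locally. So a subsequence converges in $L^1_{loc}$ to some $E\in\mathcal{C}_\delta$. Small balls about $z_j$ may be removed from $E_j$, so the usual density estimate bounds the volume of $E_j$ in $B_{\delta/2}(z_j)$ from below. Hence $E\neq U_-$. Also $E\neq U_+$, by the choice of $\delta$. For $F\in\mathcal{C}_\delta$ and almost every $\rho$, we have
\[
P(F\cup A_j;B_\rho)\leq P(F;B_\rho)+P(A_j;B_\rho)-P(F\cap A_j;B_\rho)\leq P(F;B_\rho)+o(1).
\]
If $F=E$ outside a compact subset of $B_\rho$, we compare $E_j$ with $F\cup A_j$ in $B_\rho$. This shows that $E$ minimizes perimeter in $\mathcal{C}_\delta$ under compact perturbations.

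The inequality $P(F\cup U)+P(F\cap U)\leq P(F)+P(U)$ shows that an obstacle $U$ can be ignored in any ball in which $U$ itself minimizes perimeter. So, near infinity, $E$ minimizes without constraint in balls of a fixed radius. By Lemma \ref{L2} and De Giorgi's regularity theorem, $\partial E$ is there a minimal graph over $\Gamma_-$ of a function $v\geq 0$ that decays in $C^1$. By Lemma \ref{L2} again, $v\in H^1$.

We next show that $E$ minimizes in the larger class $\mathcal{C}_{2\delta}$. Let $F\in\mathcal{C}_{2\delta}$ be a compact perturbation of $E$. For large $\rho$, let $\zeta$ be a cut-off function with $|\nabla\zeta|\le2$ that equals $1$ on $B_\rho$ and $0$ outside $B_{\rho+1}$. Let $F_1$ be obtained from $F$ by replacing the graph of $v$ with that of $\zeta v$. Let $F_2$ be obtained from $U_-$ by moving its boundary to the graph of $(1-\zeta)v$. Then $F_1$ competes with $U_-$ in $\mathcal{C}_{2\delta}$, and $F_2$ competes with $E$ in $\mathcal{C}_\delta$. Since $\Gamma_-$ is minimal, the graph of $w$ has area element $1+O(w^2+|\nabla w|^2)$. Taking all perimeters in $B_{\rho+2}$, we get
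\[
P(U_-)+P(E)\leq P(F_1)+P(F_2)\leq P(F)+P(U_-)+C\int_{\Gamma_-\setminus B_\rho}(v^2+|\nabla v|^2).
\]
The last term tends to zero as $\rho\to\infty$, which proves the assertion.

Let $\Gamma_0$ be the support of $P(E;\cdot)$. Near any point of $\Gamma_0\setminus\sing\Gamma_-$, the only obstacles are smooth minimal hypersurfaces. So $E$ minimizes without constraint there, and $\Gamma_0$ is smooth and minimal outside a closed set of dimension at most $n-7$. At $z\in\sing\Gamma_-$, comparison with $E\cup B_\rho(z)$ gives $P(E;B_\rho(z))\leq C\rho^n$. A cut-off argument then shows that $\Gamma_0$ is stationary. By the maximum principle, each component of $\reg\Gamma_0\setminus\sing\Gamma_-$ lies in $\Omega$, in $\Gamma_-$ or in $\Gamma_+$. In each case it can be moved to at least one side within $\mathcal{C}_{2\delta}$. As $\sing\Gamma_-$ has zero capacity, $\Gamma_0$ is stable.

If Case 2 never occurs, then Case 1 provides barriers for all small $\delta$.
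\end{proof}

\section{Min-Max Theory}\label{s:minmax}
The main result of this section is the following. It is used in the proofs of both theorems.

\begin{thm}\label{core}
Let $\Gamma_-\preceq\Gamma_+$ be disjoint minimal hypersurfaces that are Lipschitz-asymptotic to $M$ and both have barriers. Then there is a minimal hypersurface $\Gamma_0\neq\Gamma_\pm$ between them that is Lipschitz-asymptotic to $M$ and has index at most one.
\end{thm}

We need three ingredients. The first turns mean convex sets into supersolutions. The use of distance functions for this purpose goes back to \cite{ESS92}; see \cite{GMN19} for barriers near strictly stable hypersurfaces.

Fix a smooth function $\chi\geq0$, supported in $[-\frac12,\frac12]$, with integral one. For small $\eps$, let $q$ solve
\[
q''=W'(q)+2\eps^2\chi(q),\qquad q(0)=-1+\eps,\qquad q'(0)=0 .
\]
Then $\frac12(q')^2=W(q)-W(-1+\eps)+2\eps^2\int_{-1}^q\chi$, and $W(-1+\eps)\leq\eps^2$. So $q$ increases to $1$ in time at most $C|\log\eps|$, and $q'\geq c>0$ while $|q|\leq\frac12$. We extend $q$ by $1$ after that time. For an open set $E$, put
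\[
\beta[E]=q(d/\eps),\qquad d=\dist(\cdot,\HH\setminus E).
\]
This function is non-decreasing in $E$. It equals $-1+\eps$ outside $E$, and it equals $1$ where $d\geq C\eps|\log\eps|$.

\begin{lem}\label{super}
Let $E$ be $\kappa$-mean convex along $\partial E\cap B_{R+1}$, where $0<\kappa\le1$. For small $\eps$, the function $\beta=\beta[E]$ satisfies $\eps^2\Delta\beta\leq W'(\beta)$ weakly in $B_R$.
\end{lem}
\begin{proof}
Where $d>0$ and $\beta<1$, Lemma \ref{parallel} gives
\[
\eps^2\Delta\beta=q''+\eps q'\Delta d\leq W'(\beta)+2\eps^2\chi(\beta)-\tfrac12\eps\kappa q'\leq W'(\beta).
\]
Truncation at the solution $1$ preserves the inequality. On $\{d=0\}$ we have $W'(\beta)>0$ and $\nabla\beta=0$ almost everywhere. Finally, since $q'(0)=0$, cutting off a test function across $\{s<d<2s\}$ causes an error of at most $C_\eps|\{0<d<2s\}\cap B_R|$. This tends to zero with $s$.
\end{proof}

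The second ingredient is a version of Amann's theorem \cite{Ama76} with an index bound. It is proved in Appendix \ref{s:app}.

\begin{prop}\label{three}
Let $B$ be a ball and $\xi\in C^\infty(\partial B)$. Let $\alpha_1,\alpha_2$ be weak subsolutions and $\beta_1,\beta_2$ weak supersolutions of \eqref{AC}, all Lipschitz on $\cl B$ with values in $[-1,1]$. Assume that
\[
\alpha_1\leq\beta_1\leq\beta_2,\qquad\alpha_1\leq\alpha_2\leq\beta_2,\qquad\alpha_2\not\leq\beta_1,
\]
and that $\alpha_2<\xi<\beta_1$ on $\partial B$. Then \eqref{AC} has a solution $u$ with boundary values $\xi$ and index at most one, such that $\alpha_1\leq u\leq\beta_2$, $u\not\leq\beta_1$ and $u\not\geq\alpha_2$.
\end{prop}

The third ingredient bounds the energy of any solution in terms of its boundary values.

\begin{lem}\label{poho}
If $u$ solves \eqref{AC} in $B_R$ with smooth boundary values $\xi$, then
\[
\int_{B_R}f\big((n+1)e_\eps(u)-\eps|\nabla u|^2\big)\leq\sinh R\int_{\partial B_R}\Big(\frac\eps2|\nabla\xi|^2+\frac{W(\xi)}\eps\Big).
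\]
The integrand on the left is at least $(n-1)e_\eps(u)$.
\end{lem}
\begin{proof}
The tensor $T=e_\eps(u)g-\eps\,du\otimes du$ is divergence free. So the divergence of $T(\nabla f,\cdot)$ is $f\tr T$, which is the integrand on the left. The flux through $\partial B_R$ has density $\sinh R\,(e_\eps(u)-\eps(\partial_ru)^2)$. Dropping the term $-\frac\eps2(\partial_ru)^2$ gives the inequality. The last claim follows from $\eps|\nabla u|^2\leq2e_\eps(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
Fix $x_*\in\Omega$, and barriers $E^\pm$ for $\Gamma_\pm$ that do not contain $x_*$. The sets $Z^\pm=\cl(\Omega\setminus E^\pm)$ are compact, and
\begin{equation}\label{Z}
Z^-\cap\cl U_-=\emptyset,\qquad Z^+\subset U_+ .
\end{equation}
These sets stay fixed throughout the proof.

\emph{Step 1: boundary values.} Let $h$ be the function of Lemma \ref{L2} for the pair $\Gamma_\pm$. Let $\Sigma\subset\Omega$ be the graph of $h/2$, which is defined outside a compact set. Then $m_\Sigma(\rho)\to\theta$. By the coarea formula and Sard's theorem, there are $R_j\to\infty$ such that $\Sigma$ meets $\partial B_{R_j}$ transversally and
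\begin{equation}\label{length}
\mathcal{H}^{n-1}(\Sigma\cap\partial B_{R_j})\leq(\theta+1/j)\sinh^{n-1}R_j .
\end{equation}
Fix $R=R_j$ with $Z^\pm\subset B_{R-1}$, and put $\gamma=\Sigma\cap\partial B_R$. Let $b\in C^\infty(\partial B_R)$ vanish exactly on $\gamma$, be positive exactly on the side of $U_-$, and agree near $\gamma$ with the signed distance to $\gamma$ in $\partial B_R$. Set
\[
\xi=(1-\eps/2)\tanh\big(b/(\sqrt2\eps)\big).
\]
As $\eps\to0$, the boundary integral in Lemma \ref{poho} tends to $\sigma\mathcal{H}^{n-1}(\gamma)$.

\emph{Step 2: solutions in $B_R$.} Apply Lemma \ref{parallel}(1) to $U_+$ and to $\HH\setminus\cl U_-$. This gives sets $D^+\subset U_+$ and $D^-\subset\HH\setminus\cl U_-$, depending on $t$. By compactness, we can fix $t$ so small that
\begin{align*}
\cl B_R&\subset D^-\cup(D^+\cap E^-), & \{b\geq0\}&\subset D^+\cap E^-,\\
\cl B_R&\subset D^+\cup(D^-\cap E^+), & \{b\leq0\}&\subset D^-\cap E^+.
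\end{align*}
Define
\[
\alpha_1=-\beta[D^-],\qquad \beta_1=\beta[D^+\cap E^-],\qquad \alpha_2=-\beta[D^-\cap E^+],\qquad\beta_2=\beta[D^+].
\]
A boundary point of $D^\pm\cap E^\mp$ lies either in $\partial D^\pm$ or in $\partial E^\mp\cap\Omega$. So, for small $\eps$, Lemma \ref{super} shows that the $\beta_i$ are supersolutions and the $\alpha_i$ are subsolutions.

Clearly $\alpha_1\leq\alpha_2$ and $\beta_1\leq\beta_2$. By the first covering of $\cl B_R$, at each point either $\alpha_1=-1$ or $\beta_1=1$, when $\eps$ is small. Hence $\alpha_1\leq\beta_1$, and in the same way $\alpha_2\leq\beta_2$. At $x_*$ we have $\alpha_2=1-\eps>-1+\eps=\beta_1$. On a fixed neighborhood of $\{b\geq0\}$ we have $\beta_1=1>\xi$, and on the rest of $\partial B_R$ we have $\xi<-1+\eps\leq\beta_1$. Similarly $\alpha_2<\xi$. Proposition \ref{three} now gives a solution $u$.

\emph{Step 3: location of the interface.} We claim that there are points $x^\pm$ with
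\begin{equation}\label{pin}
\dist(x^\pm,Z^\pm)\leq C\eps|\log\eps|,\qquad u(x^-)>-\tfrac34,\qquad u(x^+)<\tfrac34 .
\end{equation}
Suppose that $u\leq-\frac34$ on the nonempty set $\{u>\beta_1\}$. Since $W'$ is increasing on $[-1,-\frac34]$, testing with $(u-\beta_1)_+\in H^1_0$ gives $u\leq\beta_1$, which is false. So at some point $x^-$ we have $u>-\frac34$ and $\beta_1<u\leq\beta_2$.

Let $z$ be a point of $\HH\setminus(D^+\cap E^-)$ nearest to $x^-$. Since $\beta_1(x^-)<1$, we have $\dist(x^-,z)\leq C\eps|\log\eps|$. Since $\beta_1(x^-)<\beta_2(x^-)$, we have $z\in D^+$. Thus $z\in D^+\setminus E^-\subset Z^-$. The point $x^+$ is found symmetrically.

\emph{Step 4: the limit.} First keep $R=R_j$ fixed and let $\eps\to0$. Lemma \ref{poho} bounds the energies, so Proposition \ref{limit}(1) gives a stationary varifold $V_j$ in $B_{R_j}$. The integrand in Lemma \ref{poho} is non-negative, and converges in $B_{R_j}$ to $n\sigma f\|V_j\|$. By \eqref{length} and monotonicity,
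\[
m_{V_j}(\rho)\leq m_{V_j}(R_j)\leq\theta+1/j\qquad\text{for }\rho\leq R_j .
\]

Now choose a diagonal sequence of solutions $u_j$ on $B_{R_j}$, with $\eps_j\to0$, whose energy measures have the same limit as a subsequence of $\sigma\|V_j\|$. Proposition \ref{limit} gives $V$ and $U$ such that $m_V\leq\theta$ and $\Gamma_0=\spt V$ is a minimal hypersurface of index at most one.

The bounds $\alpha_1\leq u_j\leq\beta_2$ show that $u_j\to1$ uniformly in $U_-$ and $u_j\to-1$ uniformly outside $U_+$. Testing \eqref{AC} with cut-offs of $u_j\mp1$ shows that no energy remains in the interiors of these sets. So $V$ satisfies the hypotheses of Proposition \ref{ends}, and $\Gamma_0$ is Lipschitz-asymptotic to $M$. By Remark \ref{multone}, $V$ has multiplicity one. Hence $U=U_{\Gamma_0}$, by the parity statement in Proposition \ref{limit}.

Finally, \eqref{pin} shows that $Z^-$ meets $\cl U$ and that $Z^+$ is not contained in $U$. By \eqref{Z}, $U\neq U_\pm$.
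\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Pass to the pair $\Gamma'_\pm$ of Lemma \ref{reduce}. Apply Proposition \ref{barrier} to $\Gamma'_-$, and its mirror image to $\Gamma'_+$. Either this already gives a third hypersurface, or Theorem \ref{core} does. Restoring the other components of $\Gamma_-$ does not change the index, since they are stable. The assertion on $C^1$ regularity follows from Lemma \ref{L2} and Section \ref{ss:basic}.

Now let $n\leq6$, and suppose that every $\Gamma_0$ as in the theorem is strictly stable. Let $\Gamma^1$ be one of them. By Lemma \ref{strict}, we may iterate the construction. We obtain $\Gamma^2$ between $\Gamma^1$ and $\Gamma_+$, and then $\Gamma^{j+1}$ between $\Gamma^1$ and $\Gamma^j$ for $j\geq2$. These hypersurfaces are distinct, stable and different from $\Gamma_\pm$, and $m_{\Gamma^j}\leq\theta$.

By the compactness theorem of \cite{SS81}, Proposition \ref{ends} and Remark \ref{multone}, they converge smoothly to a stable Lipschitz-asymptotic $\Gamma^\infty$ between $\Gamma^1$ and $\Gamma^2$. By assumption $\Gamma^\infty$ is strictly stable, so its form $Q$ is coercive on $H^1$. By the uniformity in Proposition \ref{ends}, $\Gamma^j$ is the graph over $\Gamma^\infty$ of a function $w_j$ with $\|w_j\|_{C^2}\to0$. Lemma \ref{L2} gives $w_j\in H^1$. Testing the minimal surface equation with $w_j$ gives $Q(w_j)\leq o(1)\|w_j\|_{H^1}^2$. So $w_j=0$ for all large $j$, a contradiction.
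\end{proof}

\section{Properties of Hypersurfaces with Small Entropy}\label{s:prop}
From now on, $M$ is as in Theorem \ref{main2}. Recall that $2>\lambda_1>\lambda_2>\cdots$, where $\lambda_k=\lambda[\Sp^k]$. We take $\delta_n$ from Proposition \ref{gap} below, whose proof is independent of this section. We decrease it so that $\lambda_{n-1}+\delta_n<2$, and also $\lambda_{n-1}+\delta_n<\lambda_{n-2}$ if $n\geq3$. Put $\Lambda=\lambda_c[M]/\Vol(\Sp^{n-1})$ and fix $\Lambda'$ with
\[
\Lambda<\Lambda'<\min\{\lambda_{n-1}+\delta_n,\Theta_n\}.
\]
Let $\mathcal{M}$ be the set of smooth minimal hypersurfaces that are $C^1$-asymptotic to $M$; we may assume it is nonempty. Let $\mathcal{S}\subset\mathcal{M}$ consist of those whose components all have index at most one.

Let $\Gamma$ be minimal and $C^1$-asymptotic to $M$, possibly singular. Then $\lim_{\rho\to\infty}m_\Gamma(\rho)$ is the volume of $M$ in the ball model centered at $o$. So $m_\Gamma\leq\lambda_c[M]$ for every choice of $o$. Integration by parts in $\rho$ gives
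\begin{equation}\label{ratio}
\mathcal{H}^n(\Gamma\cap B_\rho(p))\leq\Lambda\,\mathcal{H}^n(B^n_\rho)\qquad\text{for all }p\text{ and }\rho,
\end{equation}
where $B_\rho^n$ is a ball in $\mathbb{H}^n$. Since $K$ decreases in $\rho$, such a bound on area ratios implies the same bound on $\lambda_{\mathbb{H}}$.

Let $\CH\subset\HH$ be the convex hull of $M$. Every $\Gamma\in\mathcal{M}$ lies in $\CH$, and $U_\Gamma\setminus\CH$ does not depend on $\Gamma$. We call a boundary $\partial U$ \emph{admissible} if $U\setminus\CH$ is this same set.

Let $p_i\in\CH$ diverge. Half-balls disjoint from $M$ are disjoint from $\CH$, so in a chart $p_i$ lies within Euclidean distance $Cy(p_i)$ of $M$. Translate and dilate so that $p_i$ becomes $(0,0,1)$. Along a subsequence, $M$ then converges to a tangent plane, and $\CH$ converges to a totally geodesic hyperplane. We refer to this as \emph{recentering} at $p_i$; compare \cite{HL87}.

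\begin{lem}\label{uniform}
Let each $\Sigma_i$ be the final slice of a smooth mean curvature flow, defined on a time interval of length one, of admissible hypersurfaces with $\lambda_{\mathbb{H}}\leq\Lambda'$. Static flows are allowed.
\begin{enumerate}
\item After recentering at divergent points of $\CH$, the $\Sigma_i$ converge smoothly, with multiplicity one, to the limit of $\CH$.
\item Any smooth admissible minimal hypersurface with $\lambda_{\mathbb{H}}\leq\Lambda'$ belongs to $\mathcal{M}$.
\item If $\Sigma_i\to\Gamma\in\mathcal{M}$ in $C^\infty_{loc}$, then, for large $i$, $\Sigma_i$ is a normal graph over $\Gamma$ with $C^2$ norm tending to zero. If $\Sigma_i$ is also $C^1$-asymptotic to $M$, it is isotopic to $\Gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
The recentered flows subconverge to an integral Brakke flow supported in a hyperplane. As $\Lambda'<2$, its multiplicity is at most one, and so are its Gaussian densities. The convergence is therefore smooth. The limit is the whole hyperplane, because admissible boundaries separate its two sides. This proves (1).

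By (1), outside a compact set independent of $i$, each $\Sigma_i$ is a graph over any fixed element of $\mathcal{M}$, with uniform decay in $C^2$. Now (2) and (3) follow from Section \ref{ss:basic}.
\end{proof}

The following dimension reduction argument is similar to \cite[Proposition 5.1]{CIMW13}.

\begin{lem}\label{smooth}
Let $V$ be the multiplicity one varifold of a reduced boundary. Assume that $V$ is stationary for a smooth metric and has density at most $\Lambda'$ everywhere. Suppose that, near each point, $\reg V$ has finite index or bounded second fundamental form. Then $V$ is smooth.
\end{lem}
\begin{proof}
Finite index implies stability in a small punctured ball about each point. All iterated tangent cones have density less than two, so by Allard's theorem the convergence to them is smooth on their regular parts. Hence they are boundaries, and their regular parts are stable.

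If $V$ had a singular point, some iterated tangent cone would be $C\times\R^{n-k}$, with $C\subset\R^{k+1}$ non-planar and smooth away from the vertex. The case $k\geq2$ contradicts $\Lambda'<\Theta_n$. If $k=1$, then $C$ consists of three rays, and is not a boundary.
\end{proof}

We will apply this lemma to limits of smooth boundaries that converge smoothly on the regular set. When the density is less than two, the regular set has full measure, so such a limit is the varifold of a reduced boundary.

\begin{prop}\label{compact}
The set $\mathcal{S}$ is compact in $C^\infty_{loc}$, and its isotopy classes are open and closed.
\end{prop}
\begin{proof}
The index of an element of $\mathcal{S}$ is at most the number of components of $M$. By \eqref{ratio}, a sequence in $\mathcal{S}$ subconverges to a stationary integral varifold with the same bound on area ratios. By Allard's theorem, the convergence is smooth on the regular set, which therefore has finite index. The limit is smooth by Lemma \ref{smooth}. By Lemma \ref{uniform}, it belongs to $\mathcal{M}$, and the terms of the subsequence are eventually graphs over it and isotopic to it. In particular the components correspond, and the limit lies in $\mathcal{S}$.
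\end{proof}

The next construction follows \cite[Section 4]{BW22b} and \cite[Section 7]{Yao22}.

\begin{prop}\label{upper}
For any $\Gamma_1,\Gamma_2\in\mathcal{M}$, there is a stable $\Gamma\in\mathcal{M}$ with $\Gamma_1\preceq\Gamma$ and $\Gamma_2\preceq\Gamma$.
\end{prop}
\begin{proof}
Minimize perimeter among sets that contain $U_{\Gamma_1}\cup U_{\Gamma_2}$ and agree with it outside $B_R$. Minimizers have admissible boundary, since cutting with a half-space decreases perimeter. Let $E$ be a limit of minimizers as $R\to\infty$.

Each $U_{\Gamma_i}$ minimizes perimeter in balls of a fixed radius. As in the proof of Proposition \ref{barrier}, the same is then true of $E$. Recentering and De Giorgi's theorem show that $\partial E$ is a decaying graph over $\Gamma_1$ near infinity. So $\partial E$ is a minimal hypersurface that is $C^1$-asymptotic to $M$. It is stable because $E$ minimizes under enlargements. It is smooth by \eqref{ratio} and Lemma \ref{smooth}.
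\end{proof}

\section{Deformation of Minimal Hypersurfaces}\label{s:def}
In this section, $\Gamma_1\preceq\Gamma_2$ are distinct elements of $\mathcal{M}$, and $\Omega$ is a component of the region between them. Let $\Upsilon$ be a component of $\Gamma_1$ contained in $\partial\Omega$. All statements have mirror images for components of $\Gamma_2$. We begin by pushing $\Upsilon$ into $\Omega$ so that its mean curvature has a sign.

\begin{prop}\label{perturb}
There are graphs $\Upsilon_a\subset\Omega$ over $\Upsilon$ and numbers $\mu_a$, defined for small $a>0$, with the following properties. The graph functions $w_a$ are positive, decay at infinity, and tend to zero in every $C^k$ as $a\to0$. The mean curvature of $\Upsilon_a$ is $\mu_a\chi w_a$, where $0\leq\chi\in C_c^\infty(\Upsilon)$ and $\chi\not\equiv0$. Moreover:
\begin{enumerate}
\item If $\Upsilon$ is unstable, then $\mu_a<0$ for all small $a$.
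\item If $\mu_a=0$ along a sequence $a\to0$, then these $\Upsilon_a$ eventually have index at most one.
\item If $\mu_a>0$ and $a$ is small, then for all small $b>0$ the parallel hypersurface at distance $b$ beyond $\Upsilon_a$ has $\inf H>0$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{uniform}, $|A|\to0$ at infinity. Choose $\chi$ positive on $\{|A|^2\geq1\}$. Then $Q(\zeta)+k\int\chi\zeta^2$ is coercive on $H^1(\Upsilon)$ for large $k$. By Rellich's theorem,
\[
\mu_0=\inf\Big\{Q(\zeta):\int\chi\zeta^2=1\Big\}
\]
is attained by a function $\varphi>0$, which spans the $L^2$ kernel of $L+\mu_0\chi$. Note that $\mu_0<0$ exactly when $\Upsilon$ is unstable.

Let $X$ and $Y$ be the spaces of functions whose local $C^{2,\alpha}$ norms, respectively $C^{0,\alpha}$ norms, tend to zero at infinity. Then $\varphi\in X$. The operator $L+\mu_0\chi:X\to Y$ is a compact perturbation of the isomorphism $\Delta-n$, so it is Fredholm of index zero. Suppose $\psi\in X$ and $(L+\mu_0\chi)\psi=c\chi\varphi$. Outside $\spt\chi$, the zeroth order coefficient of $L$ is at most $-1$, so $|\psi|\leq C\varphi$ by the maximum principle. Integration against $\varphi$ gives $c=0$, and then $\psi$ is a multiple of $\varphi$.

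Let $H[w]$ be the mean curvature of the graph of $w$. Its linearization at $0$ is $-L$. We have just checked the simplicity and transversality hypotheses of the Crandall--Rabinowitz theorem \cite{CR71} for the equation $H[w]=\mu\chi w$. It yields solutions $w_a=a\varphi+o(a)$ in $X$, with $\mu_a\to\mu_0$. Schauder estimates control the higher derivatives.

Over any fixed compact set, $w_a>0$ and $\Upsilon_a\subset\Omega$ for small $a$. Let $h$ be the graph function of $\Gamma_2$ near infinity. Outside a large compact set, $w_a$ and $h-w_a$ solve linear elliptic equations with negative zeroth order coefficients, and both decay. So both are positive there, and $\Upsilon_a\subset\Omega$.

Statement (1) follows from $\mu_a\to\mu_0$. In (2) we have $\mu_0=0$. Then $Q$ is a non-negative Fredholm form on $H^1$ with one-dimensional kernel. It is therefore coercive on a subspace of codimension one, and this persists for $\Upsilon_a$. For (3), note that $H>0$ over the compact set $\{|A|^2\geq1\}$ when $b$ is small. Over its complement, $H\geq0$ at $b=0$, and $\partial_bH=n-|A|^2\geq\frac12$ for small $a$ and $b$.
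\end{proof}

Next we show that a neck can pinch only if the entropy exceeds $\lambda_{n-1}$ by a definite amount. The continuity argument is modeled on the proof of \cite[Theorem 0.2]{CIM15}.

\begin{prop}\label{gap}
There is a $\delta_n>0$ with the following property. Let $\{\Sigma_t\}_{t\in[-1,0)}$ be a mean curvature flow of complete properly embedded hypersurfaces in $\HH$, with bounded geometry on compact time intervals. If $\lambda_{\mathbb{H}}[\Sigma_{-1}]\leq\lambda_{n-1}+\delta_n$, then no tangent flow at time $0$ is a multiplicity one cylinder $\Sp^{n-1}\times\R$.
\end{prop}
\begin{proof}
Otherwise there are flows $\Sigma_t^i$ of entropy at most $\lambda_{n-1}+1/i$ with such a tangent flow at $(o,0)$. By \eqref{mono},
\begin{equation}\label{pinch}
\lambda_{n-1}\leq\int_{\Sigma^i_{-\tau}}K(\tau,r)\leq\lambda_{n-1}+\frac1i\qquad\text{for }0<\tau\leq1 .
\end{equation}
The varifolds $N_i(\tau)=\tau^{-1/2}\exp_o^{-1}(\Sigma^i_{-\tau})$ in $\R^{n+1}$ have uniform local mass bounds. Fix a metric for varifold convergence on the compact set defined by these bounds. Let $\mathcal{Y}$ be the set of rotations of the self-shrinker $\Sp^{n-1}\times\R$, and let $d_i(\tau)$ be the distance from $N_i(\tau)$ to $\mathcal{Y}$. This function is continuous, and $\liminf_{\tau\to0}d_i(\tau)=0$.

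Choose $\eta>0$ so that every varifold $N$ within distance $\eta$ of $\mathcal{Y}$ has two properties. First, $x^\perp$ does not vanish $N$-almost everywhere. Second, if $\|N\|$ is the weight of an integral varifold self-shrinker of entropy at most two, then that shrinker lies in $\mathcal{Y}$. The second property is the rigidity theorem \cite[Corollary 2.12]{CIM15}.

By \eqref{mono} and \eqref{pinch}, along a subsequence $\int_{\Sigma^i_{-\tau}}\mathfrak q|\nabla^\perp r|^2K\to0$ for almost every $\tau$. Since $\mathfrak q>0$, every limit of $N_i(\tau)$ has $x^\perp=0$ for such $\tau$. So $d_i(\tau)>\eta$ for large $i$. By continuity, there are $\tau_i\to0$ with $d_i(\tau_i)=\eta$.

Rescale the $i$-th flow parabolically about $(o,0)$ by $\tau_i^{-1/2}$. A subsequence converges to an integral Brakke flow in $\R^{n+1}$. The rescaled kernels converge to the Euclidean one. Their tails are uniformly integrable, by the entropy bound and the Gaussian estimate for $K$ in \cite[Section 2]{Ber21}. So \eqref{pinch} shows that the limit has constant Gaussian area about the space-time origin, and hence is self-shrinking. Its slice at time $-1$ is the limit of the measures $\|N_i(\tau_i)\|$. By the choice of $\eta$, this slice lies in $\mathcal{Y}$. Then the convergence is smooth, so $d_i(\tau_i)\to0$, a contradiction.
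\end{proof}

The main result of this section is the following.

\begin{thm}\label{flow}
Suppose $\mu_a<0$ along a sequence $a\to0$. Then $\Gamma_1$ is isotopic to some $\Gamma'\in\mathcal{M}$ with $\Gamma_1\preceq\Gamma'\preceq\Gamma_2$ and $\Gamma'\neq\Gamma_1$. It is obtained from $\Gamma_1$ by replacing $\Upsilon$ with a stable hypersurface.
\end{thm}
\begin{proof}
Let $\Sigma_0=(\Gamma_1\setminus\Upsilon)\cup\Upsilon_a$ for a small such $a$. Its area ratios at radii $\rho\leq\rho_0$ are at most $1+C\rho_0$, by bounded geometry. At radii $\rho\geq\rho_0$ they are at most $\Lambda+o(1)$ as $a\to0$, by \eqref{ratio}. So $\lambda_{\mathbb{H}}[\Sigma_0]\leq\Lambda'$ for small $a$.

Let $\{\Sigma_t\}_{t\in[0,T)}$ be the maximal flow from $\Sigma_0$ with bounded curvature on compact time intervals. By continuous dependence for graphs over $\Gamma_1$, we may assume $T>1$. The entropy stays below two, so the flow stays embedded. Only the component starting from $\Upsilon_a$ moves. Its outward speed $S=-H$ solves $\partial_tS=LS$, and so is positive for $t>0$.

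\emph{Step 1: trapping.} Take a half-space whose closure misses $M$, and let $\ell$ be the hyperbolic sine of the signed distance into it. Then $(\partial_t-\Delta)\ell=-n\ell$ along the flow. The set $\{\ell\geq0\}\cap\Sigma_t$ is compact, since $\Sigma_t$ stays at bounded distance from $\Sigma_0$ on compact time intervals. Hence $\ell\le0$, and $\Sigma_t$ is admissible.

By recentering, on compact time intervals $\Sigma_t$ is a uniformly decaying graph over $\Gamma_1$ near infinity. It follows that the flow is an isotopy. It also follows that the parabolic maximum principle applies to the difference between this graph function and that of $\Gamma_2$. So the moving component stays in $\Omega$.

\emph{Step 2: $T=\infty$.} Suppose $T<\infty$. By Lemma \ref{uniform}, the flow is smooth up to time $T$ outside some ball $B_{R-1}$. So there is a singular point $(p,T)$ with $p\in B_R$. On the moving component, $S\geq c>0$ along $\partial B_R$ for $1\le t<T$, by the strong maximum principle. By \cite{Hui86},
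\[
(\partial_t-\Delta)|A|\leq(|A|^2+n)|A|,\qquad(\partial_t-\Delta)S=(|A|^2-n)S.
\]
The maximum principle for $e^{-2nt}|A|/S$ gives $|A|\leq CS$ on the moving component in $B_R$, for $1\leq t<T$.

A tangent flow at $(p,T)$ is a self-shrinker of entropy at most $\Lambda'$. The convergence is smooth on its regular part. There we have $S\geq0$ and $|A|\leq CS\leq C|x|$. By Lemma \ref{smooth}, the shrinker is smooth. A smooth embedded mean convex shrinker of polynomial volume growth is $\Sp^k\times\R^{n-k}$ \cite[Theorem 0.17]{CM12}.

Here $k\neq0$ because the point is singular, and $k\neq n$ because $\Sigma_t$ has no compact component. The cases $1\le k\leq n-2$ are excluded by $\Lambda'<\lambda_{n-2}$, and $k=n-1$ is excluded by Proposition \ref{gap}. Hence $T=\infty$.

\emph{Step 3: the limit.} The motion is monotone, so $\int_0^\infty\int_{\Sigma_t\cap B}S\leq|B|$ for every ball $B$. For $0\leq\zeta\in C_c^\infty(\HH)$,
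\[
\frac d{dt}\int_{\Sigma_t}\zeta=\int_{\Sigma_t}\big(S\,\partial_\nu\zeta-S^2\zeta\big).
\]
It follows that $\int_0^\infty\int_{\Sigma_t}S^2\zeta<\infty$, and that the area measures converge as $t\to\infty$. The limit is the weight of a stationary integral varifold $V$ with $\lambda_{\mathbb{H}}[V]\leq\Lambda'$. The time translates of the flow converge to the static flow $V$, smoothly on $\reg V$.

The moving slices foliate the region they sweep out, and their unit normal field has divergence $-S<0$. By the divergence theorem, pushing a compact part of a slice back into the region already swept does not decrease its area. Let $t\to\infty$. Then the part of $\reg V$ coming from the moving component minimizes area under small one-sided perturbations, and so is stable.

By Lemma \ref{smooth}, $V$ is a smooth hypersurface $\Gamma'$. By Lemma \ref{uniform}, $\Gamma'$ belongs to $\mathcal{M}$ and is isotopic to $\Sigma_t$ for large $t$.
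\end{proof}

\section{Topological Uniqueness for $C^1$ Ideal Boundaries}\label{s:top}
We first treat ordered pairs.

\begin{prop}\label{ordered}
If $\Gamma_1,\Gamma_2\in\mathcal{S}$ and $\Gamma_1\preceq\Gamma_2$, then $\Gamma_1$ and $\Gamma_2$ are isotopic.
\end{prop}
\begin{proof}
By Proposition \ref{compact}, the ordered non-isotopic pairs form a compact subset of $\mathcal{S}\times\mathcal{S}$. Suppose it is nonempty. Choose a pair $(\Gamma_1,\Gamma_2)$ in it for which $U_{\Gamma_2}\setminus U_{\Gamma_1}$ has the least Euclidean volume in the ball model. No third element of $\mathcal{S}$ lies between $\Gamma_1$ and $\Gamma_2$. Indeed, it would fail to be isotopic to one of them, and would give a pair with smaller volume.

Let $\Omega$ be a component of the region between $\Gamma_1$ and $\Gamma_2$. Apply Proposition \ref{perturb} to a component $\Upsilon$ of $\partial\Omega$. If $\mu_a=0$ along a sequence $a\to0$, then replacing $\Upsilon$ by $\Upsilon_a$ gives a third element of $\mathcal{S}$ in between. If $\mu_a<0$ along such a sequence, then Theorem \ref{flow} gives one. That element differs from one member of the pair and is isotopic to it, so it also differs from the other member.

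Therefore $\mu_a>0$ for all small $a$ and for every component of $\partial\Omega$. The parallel hypersurfaces of Proposition \ref{perturb}(3) are arbitrarily close to $\partial\Omega$. They keep a positive distance from their components $\Upsilon$, so they leave $\Omega$ outside a compact set. Hence they bound barriers for both hypersurfaces $\Gamma'_\pm$ of Lemma \ref{reduce}.

Theorem \ref{core} and Lemma \ref{reduce} now give a third minimal hypersurface between $\Gamma_1$ and $\Gamma_2$, whose components have index at most one. It is $C^1$-asymptotic to $M$ by Lemma \ref{L2}, and smooth by \eqref{ratio} and Lemma \ref{smooth}. So it belongs to $\mathcal{S}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\Gamma_1,\Gamma_2\in\mathcal{M}$, and let $\Gamma$ be the stable upper bound given by Proposition \ref{upper}. An unstable component of $\Gamma_i$ is not a component of $\Gamma$, so it borders the region between $\Gamma_i$ and $\Gamma$. Apply Proposition \ref{perturb}(1) and Theorem \ref{flow} to the unstable components one at a time. This shows that $\Gamma_i$ is isotopic to a stable $\Gamma_i'\preceq\Gamma$. By Proposition \ref{ordered}, both $\Gamma_1'$ and $\Gamma_2'$ are isotopic to $\Gamma$.
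\end{proof}

\appendix
\section{Proof of Proposition \ref{three}}\label{s:app}
All competitors below have boundary values $\xi$, and $[\alpha,\beta]$ denotes an order interval.

\begin{proof}[Proof of Proposition \ref{three}]
By monotone iteration, there is a largest solution $u_-$ in $[\alpha_1,\beta_1]$. There is also a smallest solution $u_+$ in $[\max(u_-,\alpha_2),\beta_2]$. They are distinct, since $\alpha_2\not\leq\beta_1$. By the strong maximum principle, $u_-<u_+$ in $B$, while $u_-<\beta_1$ and $u_+>\alpha_2$ on $\cl B$. Any other solution $u\in[u_-,u_+]$ satisfies $u\not\leq\beta_1$ and $u\not\geq\alpha_2$. So it suffices to find such a solution with index at most one.

A minimizer of the energy between a subsolution and a supersolution is a solution. Hence $u_-$ is the unique minimizer in $[u_-,\min(\beta_1,u_+)]$, and $u_+$ is the unique minimizer in $[\max(\alpha_2,u_-),u_+]$. In particular, the forms
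\[
Q_\pm(z)=\int_B\eps^2|\nabla z|^2+W''(u_\pm)z^2
\]
are non-negative on $H^1_0(B)$.

Put $\omega(t)=t^2/(1+t)$. Define $\widetilde W(x,s)$ to equal $W(s)$ for $u_-(x)\leq s\leq u_+(x)$, and extend it by
\[
\partial_s\widetilde W=W'(u_\pm)+W''(u_\pm)(s-u_\pm)\pm\omega(|s-u_\pm|)\qquad\text{for }\pm(s-u_\pm)>0 .
\]
Then $\partial_s^2\widetilde W$ is bounded and continuous. So
\[
J(w)=\int_B\tfrac12\eps^2|\nabla w|^2+\widetilde W(x,w)
\]
is of class $C^2$ on $H^1$, with Fredholm Hessian. Write $w=\hat w+z_+-z_-$, where $\hat w$ is the truncation of $w$ to $[u_-,u_+]$, $z_+=(w-u_+)_+$ and $z_-=(u_--w)_+$. Since $u_\pm$ are solutions,
\begin{equation}\label{split}
J(w)=J(\hat w)+\sum_\pm\Big(\frac12Q_\pm(z_\pm)+\int_B\int_0^{z_\pm}\omega(t)\,dt\Big).
\end{equation}
It follows that $J$ is coercive, and hence satisfies the Palais--Smale condition. At a critical point, testing with $z_\pm$ gives $Q_\pm(z_\pm)+\int\omega(z_\pm)z_\pm=0$, so $z_\pm=0$. Thus the critical points of $J$ are solutions of \eqref{AC} in $[u_-,u_+]$, and the two notions of index agree.

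We show that $u_-$ is a strict local minimizer of $J$ in $H^1$; compare \cite{BN93}. By \eqref{split}, $J(w)>J(u_-)$ whenever $w\leq\beta_1$ and $w\neq u_-$. Fix $k>\sup|\partial_s^2\widetilde W|$, and let $Tw$ be the solution of
\[
(-\eps^2\Delta+k)Tw=kw-\partial_s\widetilde W(x,w).
\]
It minimizes a strictly convex quadratic functional that lies above $J$ and agrees with $J$ at $w$. So $J(Tw)\leq J(w)$, with equality only if $Tw=w$. By $L^p$ estimates, some iterate $T^N$ is continuous from $H^1$ to $C^0(\cl B)$, and it fixes $u_-$. If $w$ is close to $u_-$ in $H^1$, then $T^Nw\leq\beta_1$. Hence $J(w)\geq J(T^Nw)\geq J(u_-)$, with equality throughout only for $w=u_-$. The same argument applies to $u_+$.

By the Palais--Smale condition, the mountain-pass level of paths from $u_-$ to $u_+$ exceeds both $J(u_-)$ and $J(u_+)$. For a $C^2$ functional with this condition and with Fredholm Hessian, that level contains a critical point of index at most one \cite[Chapter 10]{Gho93}. This is the required solution.
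\end{proof}

\end{document}
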